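\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Restricted polynomial progressions]{A short proof of logarithmic bounds for restricted polynomial progressions in $\F_p^n$}
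\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq2$ and let $p\geq\exp(k^{10k})$ be prime. We show that a subset of $\F_p^n$ containing no progression
\[
x,\ x+y,\ x+y^2,\ \ldots,\ x+y^{k-1},\qquad y\in\{0,2,3,\ldots,k^7\}^n\setminus\{\vec0\},
\]
with powers taken coordinatewise, has density $O_{k,p}((\log n)^{-c})$, where $c=c(k)>0$. This implies a theorem of Fragkos, Burgin, Kruzel, Lacey and Stokolosa, whose bound has $k^{O(k)}$ iterated logarithms. Their proof depends on the inverse theorem of Bhangale, Khot, Liu and Minzer and on Dimitrov's theorem. The proof given here needs neither and is self-contained. Its main step is an elementary power saving for the total influence of a dual function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polynomial progressions}
By the theorem of Bergelson and Leibman \cite{BL}, dense sets of integers contain progressions such as $x,x+y,\ldots,x+y^{k-1}$. Over $\F_p$, power-saving bounds are due to Bourgain and Chang \cite{BC} for $k=3$ and to Peluse \cite{Pel} for all $k$. In those results the step $y$ ranges over the whole field.

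\subsection{Restricted progressions}
Much less is known in $\F_p^n$ when each coordinate of the step must come from a small set. The density Hales--Jewett theorem \cite{Pol} applies, but with very weak bounds. Bhangale, Khot, Liu and Minzer \cite{VI} reached density $(\log\log\log n)^{-c}$ for three-term arithmetic progressions with difference in $\{0,1\}^n$. Fragkos, Burgin, Kruzel, Lacey and Stokolosa \cite[Theorem 1.1]{FBKLS} then treated $x,x+y,\ldots,x+y^{k-1}$ with $y\in\{0,2,\ldots,M_k\}^n$ and $p\geq P_k$, where
\[
M_k=\exp(O(k\log k)),\qquad P_k=\exp(\exp(O(k^2\log k))).
\]
Their density bound is $C(\log^{(K)}n)^{-c}$, the logarithm being iterated $K=k^{O(k)}$ times. We know of no other proof of their theorem for $k\geq4$.

\subsection{Main result}
Fix $k\geq2$ and set
\[
M_k=k^7,\qquad P_k=\exp(k^{10k}),\qquad Y=\{0,2,3,\ldots,M_k\}.
\]
Write $v_0(y)=0$ and $v_j(y)=y^j$ for $1\leq j\leq k-1$. These maps act on vectors coordinatewise.

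\begin{theorem}\label{t:main}
There is $c=c(k)>0$, and for each prime $p\geq P_k$ there is $C=C(k,p)$, such that the following holds. If $n\geq2$ and $A\subseteq\F_p^n$ has density
\[
\frac{|A|}{p^n}\geq\frac{C}{(\log n)^c},
\]
then $A$ contains $x+v_0(y),\ldots,x+v_{k-1}(y)$ for some $x\in\F_p^n$ and $y\in Y^n\setminus\{\vec0\}$. Every such progression consists of $k$ distinct points.
\end{theorem}

This is \cite[Theorem 1.1]{FBKLS} with $K=1$, with slower growth of $M_k$ and $P_k$, and with $c$ independent of $p$. From now on $p\geq P_k$ is a fixed prime, and implied constants may depend on $k$ and $p$.

\begin{remark}[The role of $M_k$ and $P_k$]\label{r:distinct}
For $2\leq y\leq M_k$, the integers $0,y,\ldots,y^{k-1}$ are distinct and smaller than $p$. This proves the last assertion of the theorem. Otherwise the values of $M_k$ and $P_k$ matter only in Section \ref{s:embed}. The later sections work whenever $\{0,2\}\subseteq Y$, $p>2^{k-1}$, and the conclusion of Proposition \ref{p:embed} holds.
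\end{remark}

\subsection{A substitute for the inverse theorem}
The proof in \cite{FBKLS} invokes the inverse theorem of \cite{VII}, which in turn rests on those of \cite{II} and \cite{VI}. That theorem has a dimension-free conclusion, which is more than the problem requires: a density increment can afford to pass from dimension $n$ to a small power of $n$. With this much room, the analytic input can be proved directly.

For $f_0,\ldots,f_{k-1}\colon\F_p^n\to\C$, define the counting form and the \emph{dual function at position $l$} by
\[
\Lambda(f_0,\ldots,f_{k-1})=\E_{x\in\F_p^n,\,y\in Y^n}\prod_{s}f_s(x+v_s(y)),\qquad
D(x)=\E_{y\in Y^n}\prod_{s\neq l}f_s(x+v_s(y)-v_l(y)).
\]
Thus $\Lambda=\E[f_lD]$. The total influence $\Inf(D)$, defined in Section \ref{s:notation}, is trivially at most $n$ if the $f_s$ are $1$-bounded. Any power saving will suffice.

\begin{proposition}\label{p:inf}
There is $\kappa=\kappa(k)\in(0,1]$ such that every dual function $D$ of $1$-bounded functions on $\F_p^n$ satisfies $\Inf(D)\ll n^{1-\kappa}$.
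\end{proposition}

\subsection{Outline of the proof}\

\emph{Step 1: no abelian embeddings (Section \ref{s:embed}).} A nontrivial embedding makes the matrix $(\zeta^{y^s}-1)$ rank deficient at an element $\zeta$ of order $p$ in some field. Three minors and a resultant then bound $p$.

\emph{Step 2: the influence bound (Sections \ref{s:inf} and \ref{s:box}).} If all the $f_s$ are products of functions of one coordinate, Step 1 gives $\Inf(D)\ll1$. We induct on the number of $f_s$ not of this form. Cauchy--Schwarz produces a large box norm, and an extremal argument converts this into correlation with a product function.

\emph{Step 3: iteration (Section \ref{s:main}).} By Proposition \ref{p:inf}, averaging $1_A$ over $n^{\kappa/2}$ random coordinates hardly changes $\Lambda$. So a set without progressions is either very sparse or denser by a constant factor on some fiber of that dimension.

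\subsection{Relation to earlier arguments}
The matrix in Step 1, its monic minors, and the plan of forcing their common complex roots to be roots of unity come from \cite[Section 5]{FBKLS}. We choose different minors, and use an elementary argument of Dobrowolski \cite{Dob} in place of Dimitrov's theorem \cite{Dim}.

The architecture of Step 2 follows \cite{VII}: apply Cauchy--Schwarz, use induction on the coordinates where the two copies agree, and reduce to product functions. Replacing a function by a dual function is a device familiar from \cite{Pel}. Lemma \ref{l:box} is a variant of the inverse theorem for the swap norm in \cite{VI}, with far fewer free coordinates and polynomial losses. Its short proof is the principal new point. That proof borrows two ideas from quantum information. One is that measuring a few sites removes most pairwise correlations \cite{BH}, a form of correlation rounding \cite{BRS}. The other is the use of commuting swaps, as in the product test \cite{HM,BHN}. Density increments on coordinate fibers appear in \cite{HHM} and \cite{FBKLS}. No result of these papers is assumed, and we do not reprove the dimension-free theorems of \cite{VI,VII}.

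\subsection{Use of AI}
This paper was written by an AI system. It has not been formally verified.

\section{Notation and Background}\label{s:notation}

Inner products and norms of functions use the uniform probability measure. Let $T$ be a finite set of coordinates and $f\colon\F_p^T\to\C$. For $S\subseteq T$ and $z\in\F_p^{S^c}$, the \emph{restriction} $f|_z$ is the function $w\mapsto f(w,z)$ on $\F_p^S$. We write $S\sim_\gamma T$ if $S$ contains each element of $T$ independently with probability $\gamma$.

The operator $\Av_S$ averages over the coordinates in $S$. Put $L_i=1-\Av_{\{i\}}$. The \emph{total influence} of $f$ is
\[
\Inf(f)=\sum_i\|L_if\|_2^2=\sum_i\la f,L_if\ra .
\]
If $\Pi_i$ are commuting orthogonal projections and $\Pi_S=\prod_{i\in S}\Pi_i$, then $1-\Pi_S\leq\sum_{i\in S}(1-\Pi_i)$, as one sees in a common eigenbasis. Hence, for any random set $S$ containing each $i$ with probability $\gamma$,
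\begin{equation}\label{e:proj}
\E_S\|f-\Pi_Sf\|_2^2\leq\gamma\sum_i\|f-\Pi_if\|_2^2,
\quad\text{and in particular}\quad
\E_S\|f-\Av_Sf\|_2^2\leq\gamma\Inf(f).
\end{equation}

\begin{definition}
A \emph{product function} is a function $U(x)=a\prod_iu_i(x_i)$ with $|a|=1$ and $|u_i|\equiv1$. Set
\[
\cor(f)=\max_U|\la f,U\ra|,\qquad
\Bx_S(f)=\E_{w,w'\in\F_p^S}\Big|\E_{z\in\F_p^{S^c}}f(w,z)\overline{f(w',z)}\Big|^2,
\]
where $U$ ranges over product functions.
\end{definition}

Product functions are closed under multiplication, conjugation and restriction.

\section{No abelian embeddings}\label{s:embed}

In the terminology of \cite{VII}, the next statement says that our progressions admit no nontrivial abelian embedding.

\begin{proposition}\label{p:embed}
Let $H$ be an abelian group. If $\sigma_0,\ldots,\sigma_{k-1}\colon\F_p\to H$ satisfy $\sum_s\sigma_s(x+v_s(y))=0$ for all $x\in\F_p$ and $y\in Y$, then every $\sigma_s$ is constant.
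\end{proposition}

We deduce it from a statement about rank.

\begin{lemma}\label{l:rank}
If $\zeta$ has multiplicative order $p$ in a field $K$, then the matrix $(\zeta^{y^s}-1)$, with rows $2\leq y\leq k^7$ and columns $1\leq s\leq k-1$, has linearly independent columns.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:embed} assuming Lemma \ref{l:rank}]
The functions $\F_p\to H$ form a $\Z[z]$-module, with $z$ acting as translation by $1$. Put $g_s=(z-1)\sigma_s$ and $b_t=1+z+\cdots+z^{t-1}$. Then $b_pg_s=0$. Subtracting the equation for $y=0$ from the others gives
\[
\sum_{s\geq1}b_{y^s}\,g_s=0\qquad(2\leq y\leq k^7).
\]
It suffices to show that $g_1=\cdots=g_{k-1}=0$, since $\sigma_0=-\sum_{s\geq1}\sigma_s$. If not, the module they generate is nonzero and finitely generated, so it maps onto a field $K=\Z[z]/\mathfrak m$. Let $c_s\in K$ be the image of $g_s$, and let $\zeta=z\bmod\mathfrak m$. The $c_s$ are not all zero, $b_p(\zeta)=0$, and $\sum_sb_{y^s}(\zeta)c_s=0$.

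If $\zeta=1$, then $K$ has characteristic $p$, and the nonzero polynomial $\sum_sc_sy^s$ of degree less than $k$ has $k^7-1$ distinct roots, which is impossible. If $\zeta\neq1$, then $\zeta$ has order $p$, and multiplying by $\zeta-1$ contradicts Lemma \ref{l:rank}.
\end{proof}

For Lemma \ref{l:rank} we need an effective form of Kronecker's theorem. The argument is Dobrowolski's \cite{Dob}.

\begin{lemma}\label{l:dob}
Let $Q\in\Z[z]$ be monic and irreducible of degree at most $d$. If all its complex roots have modulus at most $\exp(1/(12d^2))$, then $Q$ divides $z^t-z$ for some $2\leq t\leq(12d)^d$.
\end{lemma}

\begin{proof}
By Bertrand's postulate there is a prime $r$ with $6d<r<12d$. The power sums $s_m=\sum_{Q(\alpha)=0}\alpha^m$ are integers, and $s_{rm}\equiv s_m^r\equiv s_m\pmod r$ by the multinomial theorem. For $m\leq d$ we have $|s_m|,|s_{rm}|\leq ed<r/2$, so $s_{rm}=s_m$. By Newton's identities, $\alpha\mapsto\alpha^r$ permutes the roots. Thus a root satisfies $\alpha^{r^i}=\alpha$ for some $1\leq i\leq d$.
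\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rank}]
Suppose the columns are dependent. Let $j\leq k-1$ be least such that the first $j$ columns are dependent on the rows $y\leq jk^6$. Since $\zeta^2\neq1$, we have $j\geq2$. Put $d=k^{j+1}$ and $N=(jk^6)^j$, and note that
\begin{equation}\label{e:sizes}
27\leq d\leq k^k,\qquad\log d\leq d/6,\qquad4d^4\leq N\leq k^{7k}.
\end{equation}

\emph{Three minors.} Consider the following minors of the polynomial matrix $(z^{y^s}-1)$.
\begin{itemize}
\item $\Delta$ uses columns $1,\ldots,j$ and rows $2,\ldots,j+1$.
\item $B$ uses columns $1,\ldots,j-1$ and some $j-1$ rows $y\leq(j-1)k^6$. By minimality of $j$, we can choose these rows so that $B(\zeta)\neq0$.
\item $\Gamma$ is obtained from $B$ by adjoining column $j$ and row $jk^6$.
\end{itemize}
Then $\Delta(\zeta)=\Gamma(\zeta)=0$. Each minor expands into at most $2^jj!\leq(j+1)^j\leq d$ terms of the form $\pm z^a$.

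For $s<s'$ the function $y^{s'}-y^s$ is strictly increasing on $y\geq1$. So, among matchings of rows to columns, only the increasing one maximizes the sum of the exponents $y^s$. Hence $\Delta$ is monic of degree $\sum_{s\leq j}(s+1)^s\leq d$, and its complex roots have modulus at most $d$.

Separating the terms of $\Gamma$ that use the monomial $z^N$ of the corner entry gives $\Gamma=z^NB+R$. Here $R$ has at most $d$ terms. Bounding the contributions of column $j$ and of the other columns separately,
\[
\deg R\leq((j-1)k^6)^j+j(jk^6)^{j-1}\leq N/e+N/k^6\leq N/2,\qquad\deg\Gamma\leq2N.
\]

Let $Q\in\Z[z]$ be a monic irreducible factor of $\Delta$ with $Q(\zeta)=0$. For $F\in\Z[z]$, the resultant $\Res(Q,F)=\prod_{Q(\alpha)=0}F(\alpha)$ is an integer in the ideal $(Q,F)$, and it is nonzero unless $Q\mid F$.

\emph{Case 1: $Q\mid\Gamma$.} Each complex root $\alpha$ of $Q$ satisfies $|B(\alpha)|\leq d\max(1,|\alpha|)^{-N/2}$. This is clear if $|\alpha|\leq1$, and otherwise follows from $\alpha^NB(\alpha)=-R(\alpha)$. Since $B(\zeta)\neq0$, we have $Q\nmid B$. So for each root $\alpha$,
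\[
1\leq|\Res(Q,B)|\leq d^d\max(1,|\alpha|)^{-N/2}.
\]
By \eqref{e:sizes}, $|\alpha|\leq\exp(2d\log d/N)\leq\exp(1/(12d^2))$. Lemma \ref{l:dob} gives $\zeta^{t-1}=1$, whence $p<(12d)^d$.

\emph{Case 2: $Q\nmid\Gamma$.} Now $\Res(Q,\Gamma)$ is a nonzero integer of modulus at most $(d\cdot d^{2N})^d$ that vanishes in $K$. So $K$ has positive characteristic $q\leq d^{3Nd}$. As $\zeta$ has degree at most $d$ over $\F_q$, its order $p$ is less than $q^d$.

In both cases $p<d^{3Nd^2}\leq\exp(Nd^3)\leq P_k$, a contradiction.
\end{proof}

\section{Dual functions have small total influence}\label{s:inf}

In this section we reduce Proposition \ref{p:inf} to the following lemma, which is proved in Section \ref{s:box}.

\begin{lemma}\label{l:box}
Let $m\geq2$ be real, let $n\geq m^{36}$, and let $|T|\leq n$. Every $1$-bounded $f\colon\F_p^T\to\C$ satisfies
\[
\Big(\E_{S\sim_{m^4/n}T}\Bx_S(f)\Big)^2\ll\E_{I\sim_{m/n}T}\,\E_{z\in\F_p^{I^c}}\cor(f|_z)+\frac1m.
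\]
\end{lemma}

Proposition \ref{p:embed} is needed only to start the induction.

\begin{lemma}\label{l:base}
A dual function $D$ of product functions has $\Inf(D)\ll1$.
\end{lemma}

\begin{proof}
Let $l$ be the position of $D$. We have $D(x)=a\prod_iq_i(x_i)$, where $|a|=1$ and each $q_i$ has the form
\[
q(x)=\E_{y\in Y}Z(x,y),\qquad Z(x,y)=\prod_{s\neq l}u_s(x+v_s(y)-v_l(y)),\qquad|u_s|\equiv1.
\]
Put $\eta^2=1-\|q\|_2^2=\E_{x,y}|Z(x,y)-q(x)|^2$. We claim that $\|q-\E q\|_2\ll\eta$.

We have $Z(x,y)=q(x)+O(\eta)$ for all $x,y$. Define $u_l(x)=\overline{Z(x,0)}$. Then
\begin{equation}\label{e:approx}
\prod_su_s(x+v_s(y))=1+O(\eta)\qquad(x\in\F_p,\ y\in Y).
\end{equation}
In the free abelian group on symbols $[s,x]$, with $0\leq s<k$ and $x\in\F_p$, let $\mathcal L$ be the subgroup generated by the elements $\sum_s[s,x+v_s(y)]$. Proposition \ref{p:embed}, applied to $\sigma_s(x)=[s,x]\bmod\mathcal L$, shows that $[l,x]-[l,0]\in\mathcal L$. Therefore $u_l(x)/u_l(0)$ is a product of integer powers of the unimodular numbers \eqref{e:approx}, with exponents independent of the $u_s$. So $u_l(x)=u_l(0)+O(\eta)$, and the claim follows because $q=\overline{u_l}+O(\eta)$.

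Writing $a_i=\|q_i\|_2^2\in[0,1]$, we obtain $\Inf(D)\ll\sum_i(1-a_i)\prod_{i'\neq i}a_{i'}$. This sum is at most $1$, being the probability that exactly one of $n$ independent events occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inf} assuming Lemma \ref{l:box}]
We prove the following by induction on $r\leq k-1$. There is $\kappa_r\in(0,1]$ such that, in every dimension $n$ and at every position $l$, we have $\Inf(D)\ll n^{1-\kappa_r}$ whenever all but at most $r$ of the $1$-bounded functions $f_s$, $s\neq l$, are product functions. Lemma \ref{l:base} gives $\kappa_0=1$.

Let $r\geq1$ and write $\kappa=\kappa_{r-1}$. We may assume that $n$ is large. Choose $j\neq l$ so that all but at most $r-1$ of the $f_s$ with $s\notin\{j,l\}$ are product functions. Define
\[
\epsilon=\frac{\Inf(D)}{2n},\qquad f_l=\frac1{2n}\sum_iL_i\overline D,
\]
and let $G$ be the dual function of $f_0,\ldots,f_{k-1}$ at position $j$. Both $f_l$ and $G$ are $1$-bounded, and $\epsilon=\E[f_lD]=\E[f_jG]\leq\|G\|_2$. We will estimate the correlation of restrictions of $G$ with product functions from below and from above.

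\emph{Cauchy--Schwarz.} Put $\tilde f_j=\overline G$, and $\tilde f_s=f_s$ for $s\neq j$. Then $\Lambda(\tilde f_0,\ldots,\tilde f_{k-1})=\|G\|_2^2\geq\epsilon^2$. Removing $f_l$ by Cauchy--Schwarz gives
\begin{equation}\label{e:CS}
\epsilon^4\leq\E_{x\in\F_p^n}\E_{y,y'\in Y^n}\prod_{s\neq l}\tilde f_s(x+v_s(y)-v_l(y))\,\overline{\tilde f_s(x+v_s(y')-v_l(y'))}.
\end{equation}
Condition on $J=\{i:y_i=y_i'\}$ and on the coordinates of $x,y,y'$ outside $J$. This fixes the parts $z_s,z_s'\in\F_p^{J^c}$ of the two arguments of $\tilde f_s$. After a shift of $x$, the remaining average is $\Lambda(F_0,\ldots,F_{k-1})$ on $\F_p^J$, where
\[
F_l=1,\qquad F_s=\tilde f_s|_{z_s}\cdot\overline{\tilde f_s|_{z_s'}}\quad(s\neq l).
\]
The induction hypothesis applies to the dual function $G'$ of the $F_s$ at position $j$, so $\Inf(G')\ll n^{1-\kappa}$. For any $S\subseteq J$,
\[
|\Lambda(F_0,\ldots,F_{k-1})|=|\E[F_jG']|\leq\|\Av_SF_j\|_2+\|G'-\Av_SG'\|_2.
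\]
Let $\gamma=n^{\kappa/10-1}$ and take $S\sim_{\gamma|Y|}J$. Unconditionally, $S\sim_\gamma[n]$. Square \eqref{e:CS}, and apply Jensen's inequality and \eqref{e:proj}. The result is
\begin{equation}\label{e:X}
\epsilon^8\ll X+\gamma n^{1-\kappa},\qquad
X=\E\|\Av_SF_j\|_2^2=\E_{S,h}\,\E_{z\in\F_p^{S^c}}\Big|\E_{w\in\F_p^S}\overline{G(w,z)}\,G(w,z+h)\Big|^2,
\end{equation}
where $h_i=\lambda(y_i')-\lambda(y_i)$ for $i\in S^c$, and $\lambda=v_j-v_l$.

\emph{The lower bound.} Given $S$, the $h_i$ are independent. Since $i\in S$ forces $y_i=y_i'$, their Fourier coefficients are
\[
\E\big[e^{2\pi\mathrm i\xi h_i/p}\,\big|\,i\notin S\big]=\frac{|\E_{y\in Y}e^{2\pi\mathrm i\xi\lambda(y)/p}|^2-\gamma}{1-\gamma}.
\]
We have $\lambda(0)\neq\lambda(2)$ in $\F_p$, and $\gamma\leq1/3$. So for $\xi\neq0$ these coefficients have modulus at most some $\theta=\theta(k,p)<1$. By Parseval, every $\Phi\colon\F_p^{S^c}\to\C$ satisfies
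\[
\E_{z,h}\Phi(z+h)\overline{\Phi(z)}\leq\sum_{\xi\in\F_p^{S^c}}\theta^{|\operatorname{supp}\xi|}|\widehat\Phi(\xi)|^2=\E_{S'\sim_{1-\theta}S^c}\|\Av_{S'}\Phi\|_2^2.
\]
Expand the square in $X$, and apply this to $\Phi(z)=G(w,z)\overline{G(w',z)}$ for each $w,w'$. With $T=S\cup S'$, we get
\[
X\leq\E_{S,T}\,\E_{u\in\F_p^{T^c}}\Bx_S(G|_u).
\]
Here $T\sim_\tau[n]$ with $\tau=1-\theta(1-\gamma)\asymp1$, and given $T$ we have $S\sim_{\gamma/\tau}T$. Define $m$ by $m^4/n=\gamma/\tau$. Then $m\asymp n^{\kappa/40}$, so $m\geq2$, $m^{36}\leq n$ and $\gamma n^{1-\kappa}\leq1/m$ for large $n$. Square \eqref{e:X} and apply Lemma \ref{l:box} to each $G|_u$. With $\beta=\tau m/n$, this gives
\begin{equation}\label{e:lower}
\epsilon^{16}\ll\E_{I\sim_\beta[n]}\,\E_{z\in\F_p^{I^c}}\cor(G|_z)+1/m.
\end{equation}

\emph{The upper bound.} Define $G_I$ in the same way as $G$, but with $f_l$ replaced by $f_{l,I}=(2\beta n)^{-1}\sum_{i\in I}L_i\overline D$. The events $i\in I$ are independent, so
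\[
\E_I\|G-G_I\|_1^2\leq\E_I\|f_l-f_{l,I}\|_2^2=\frac{1-\beta}{\beta}\cdot\frac{\Inf(D)}{4n^2}\ll\frac1m.
\]
Thus replacing $G$ by $G_I$ in \eqref{e:lower} costs $O(m^{-1/2})$.

Fix $I$, $z$ and a product function $U$ on $\F_p^I$. Expand $G_I$ in $\la G_I|_z,U\ra$ and fix the coordinates of $y$ outside $I$. What remains is a counting form on $\F_p^I$. It has $\overline U$ at position $j$, a restriction of $f_{l,I}$ at position $l$, and restrictions of the $f_s$ elsewhere. The induction hypothesis applies to its dual function $D'$ at position $l$. Moving each $L_i$ from $\overline D$ to $D'$ and using $|D|\leq1$, we bound the modulus of this form by
\[
\frac1{2\beta n}\sum_{i\in I}\|L_iD'\|_2\leq\frac{(|I|\Inf(D'))^{1/2}}{2\beta n}\ll\frac{|I|^{1-\kappa/2}}{m}.
\]
The same bound therefore holds for $\cor(G_I|_z)$. Since $\E|I|\leq m$, Jensen's inequality and \eqref{e:lower} give $\epsilon^{16}\ll m^{-\kappa/2}\ll n^{-\kappa^2/80}$. This completes the induction, with $\kappa_r=\kappa_{r-1}^2/1280$.
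\end{proof}

\section{From box norms to product functions}\label{s:box}

We now prove Lemma \ref{l:box}, using only linear algebra. An operator on $L^2(\F_p^S)$ also acts on $L^2(\F_p^T)$, through the coordinates in $S$. If $X$ is an operator on $L^2(\F_p)$, then $X_i$ denotes its action on coordinate $i$.

For $\phi\in L^2(\F_p^T)$, let $\rho_S(\phi)$ be the integral operator on $L^2(\F_p^S)$ with kernel $\E_z\phi(w,z)\overline{\phi(w',z)}$, and write $\rho_i=\rho_{\{i\}}$. This operator is positive semidefinite with trace $\|\phi\|_2^2$. It is characterized by
\[
\tr(X\rho_S(\phi))=\la X\phi,\phi\ra\quad\text{for all operators $X$ on }L^2(\F_p^S),
\]
and its Hilbert--Schmidt norm satisfies $\|\rho_S(\phi)\|_{\mathrm{HS}}^2=\tr(\rho_S(\phi)^2)=\Bx_S(\phi)$.

On functions of $(x,x')\in\F_p^T\times\F_p^T$, let $W_i$ be the operator that swaps $x_i$ and $x_i'$, and put $W_S=\prod_{i\in S}W_i$. The $W_i$ are commuting self-adjoint involutions. Writing out both sides shows that
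\begin{equation}\label{e:swap}
\la W_S(h\otimes\phi),h\otimes\phi\ra=\tr(\rho_S(h)\rho_S(\phi)).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:box}]
Assume $f\neq0$. Put $\gamma=m^4/n\leq m^{-32}$ and $\eta=m^{-16}$. Let $S\sim_\gamma T$ and $B=\E_S\Bx_S(f)$. Choose a unit vector $\phi\in L^2(\F_p^T)$ maximizing
\[
\mathcal F(\phi)=\E_S\tr(\rho_S(f)\rho_S(\phi))+\frac\eta n\sum_i\|\rho_i(\phi)\|_{\mathrm{HS}}^2.
\]
Every trace and norm in this formula lies in $[0,1]$. Comparison with $f/\|f\|_2$ gives
\begin{equation}\label{e:large}
\E_S\tr(\rho_S(f)\rho_S(\phi))\geq B-\eta.
\end{equation}

\emph{The maximizer has small covariances.} For an orthogonal projection $Q$ on $L^2(\F_p)$, put
\[
t_i=\la Q_i\phi,\phi\ra,\qquad c_{ij}=\la(Q_i-t_i)\phi,(Q_j-t_j)\phi\ra.
\]
Fix $j\in T$. Let $\psi$ be the random unit vector equal to $Q_j\phi/\sqrt{t_j}$ with probability $t_j$, and to $(1-Q_j)\phi/\sqrt{1-t_j}$ otherwise. If $j\notin S$, then $Q_j$ commutes with the operators on $L^2(\F_p^S)$, so $\E_\psi\rho_S(\psi)=\rho_S(\phi)$. The event $j\in S$ has probability $\gamma$. Hence, by maximality,
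\[
0\geq\E_\psi\mathcal F(\psi)-\mathcal F(\phi)\geq-\gamma-\frac\eta n+\frac\eta n\sum_{i\neq j}\E_\psi\|\rho_i(\psi)-\rho_i(\phi)\|_{\mathrm{HS}}^2.
\]
For $i\neq j$ we have $c_{ij}=t_j\tr\big(Q(\rho_i(\psi)-\rho_i(\phi))\big)$ when $\psi$ takes its first value, and $c_{ij}=0$ if $t_j=0$. Thus $|c_{ij}|^2\leq p\,\E_\psi\|\rho_i(\psi)-\rho_i(\phi)\|_{\mathrm{HS}}^2$, and so $\sum_{i\neq j}|c_{ij}|^2\ll n\gamma/\eta\leq nm^{-16}$ for each $j$. By Cauchy--Schwarz and $|c_{jj}|\leq1$,
\begin{equation}\label{e:cov}
\sum_{i,j}|c_{ij}|\ll n^2m^{-8}.
\end{equation}

\emph{Swapping with $\phi$ acts like $\rho_i(\phi)$.} Orthogonal projections span the operators on $L^2(\F_p)$. So we can write $W_i=\sum_{a=1}^{p^2}X^a_i\otimes Q^a_i$, with operators $X^a$ and orthogonal projections $Q^a$ depending only on $p$. Let $t_i^a$ and $c_{ij}^a$ be the above quantities for $Q^a$. By \eqref{e:swap} with $S=\{i\}$, the operators $\rho_i(\phi)$ and $\sum_at_i^aX_i^a$ have the same quadratic form, so they are equal. For $\|h\|_2\leq1$ it follows that
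\begin{equation}\label{e:mean}
\Big\|\sum_i\big(W_i(h\otimes\phi)-(\rho_i(\phi)h)\otimes\phi\big)\Big\|_2
\leq\sum_a\Big\|\sum_iX_i^ah\otimes(Q_i^a-t_i^a)\phi\Big\|_2\ll nm^{-4}.
\end{equation}
Indeed, the square of the $a$-th norm is $\sum_{i,j}\la X_i^ah,X_j^ah\ra c^a_{ij}$, and \eqref{e:cov} applies.

\emph{A structured function correlating with $f$.} Define
\[
\Psi=\E_SW_S(f\otimes\phi)=\prod_i(1-\gamma+\gamma W_i)(f\otimes\phi),\qquad g(x)=\E_{x'}\Psi(x,x')\overline{\phi(x')}.
\]
Then $\la g,h\ra=\la\Psi,h\otimes\phi\ra$ for all $h$, and $\|g\|_2\leq\|\Psi\|_2\leq1$. By \eqref{e:swap} and \eqref{e:large}, $\la g,f\ra\geq B-\eta$.

On a joint eigenspace where exactly $r$ of the $W_i$ equal $-1$, the operator $\sum_i(1-W_i)\,\E_SW_S$ is multiplication by $2r(1-2\gamma)^r\in[0,1/\gamma]$. So $\|\sum_i(1-W_i)\Psi\|_2\leq nm^{-4}$. Together with \eqref{e:mean} for $h=g$, this yields
\[
\sum_i\la g,(1-\rho_i(\phi))g\ra=\Big\la\sum_i(1-W_i)\Psi,\ g\otimes\phi\Big\ra+O(nm^{-4})\ll nm^{-4}.
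\]
Let $\omega_i\in L^2(\F_p)$ be a unit eigenvector for the largest eigenvalue of $\rho_i(\phi)$, and let $\Pi_i$ project coordinate $i$ onto $\omega_i$. The other eigenvalues are at most $1/2$, so $1-\Pi_i\leq2(1-\rho_i(\phi))$. Hence $\sum_i\|g-\Pi_ig\|_2^2\ll nm^{-4}$. Now $\la g,f\ra\leq\|\Pi_If\|_2+\|g-\Pi_Ig\|_2$ for every $I\subseteq T$. So \eqref{e:proj} gives, for $1\leq t\leq n$,
\begin{equation}\label{e:t}
B\leq\E_{I\sim_{t/n}T}\|\Pi_If\|_2+O(\sqrt t/m^2),\qquad
\|\Pi_If\|_2^2=\E_z|\la f|_z,\omega_I\ra|^2,
\end{equation}
where $\omega_I(x)=\prod_{i\in I}\omega_i(x_i)$.

\emph{Making the factors unimodular.} Let $\delta=n^{-1}\sum_i(1-\|\omega_i\|_1)$. If $\delta>m^{-2}$, take $t=m^3$. Since $f$ is $1$-bounded,
\[
\E_I\|\Pi_If\|_2\leq\E_I\prod_{i\in I}\|\omega_i\|_1\leq e^{-t\delta}\leq e^{-m}.
\]
Then $B\ll m^{-1/2}$, and the lemma holds.

If $\delta\leq m^{-2}$, take $t=m$. Write $\omega_i=|\omega_i|u_i$ with $|u_i|\equiv1$, and let $U_I(x)=\prod_{i\in I}u_i(x_i)$. Then
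\[
\E_I\|\omega_I-U_I\|_2^2=2\,\E_I\Big(1-\prod_{i\in I}\|\omega_i\|_1\Big)\leq2t\delta\leq2/m.
\]
Replacing $\omega_I$ by $U_I$ in \eqref{e:t} gives $B\leq(\E_{I,z}\cor(f|_z)^2)^{1/2}+O(m^{-1/2})$. The lemma follows on squaring, since $\cor(f|_z)\leq1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $\alpha(n)>0$ be the largest density of a subset of $\F_p^n$ containing no progression with step in $Y^n\setminus\{\vec0\}$, and let $A$ attain it. Let $\kappa$ be as in Proposition \ref{p:inf}. Suppose $n\geq3$ and put $m=\lceil n^{\kappa/2}\rceil$, so that $2\leq m<n$.

\emph{Smoothing.} Let $S$ be a uniformly random $m$-element subset of $[n]$, and put $g=\E_S\Av_S1_A$. Since $0\in Y$, a progression in a restriction of $A$ extends to a progression in $A$. Therefore
\[
0\leq g\leq\alpha(m),\qquad\E g=\alpha(n).
\]
If $D$ is any dual function of $1$-bounded functions, then \eqref{e:proj} and Proposition \ref{p:inf} give
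\[
|\E[(1_A-g)D]|\leq\E_S\|D-\Av_SD\|_2\leq\Big(\frac mn\Inf(D)\Big)^{1/2}\ll n^{-\kappa/4}.
\]
Only $y=\vec0$ contributes to $\Lambda(1_A,\ldots,1_A)$, so this count is at most $2^{-n}$. Replacing the $k$ copies of $1_A$ by $g$ one at a time, we obtain $\Lambda(g,\ldots,g)\ll n^{-\kappa/4}$.

\emph{The recursion.} For $a_s\in[0,1]$ we have $\prod_sa_s\geq1-\sum_s(1-a_s)$. Applying this to the values of $g/\alpha(m)$ gives
\[
\Lambda(g,\ldots,g)\geq\alpha(m)^k\Big(1-k\Big(1-\frac{\alpha(n)}{\alpha(m)}\Big)\Big).
\]
If $\alpha(n)\geq(1-\frac1{2k})\alpha(m)$, the right side is at least $\alpha(m)^k/2\geq\alpha(n)^k/2$. Hence, for some $C_0=C_0(k,p)$,
\begin{equation}\label{e:rec}
\alpha(n)\leq\max\Big\{\Big(1-\frac1{2k}\Big)\alpha(m),\ C_0n^{-\kappa/(4k)}\Big\}.
\end{equation}

\emph{Conclusion.} Define $c=c(k)>0$ by $(\kappa/2)^c=1-\frac1{2k}$. Choose $C_1\geq1$ such that $C_0n^{-\kappa/(4k)}\leq C_1(\log n)^{-c}$ for all $n\geq2$. We claim that $\alpha(n)\leq C_1(\log n)^{-c}$ for all $n\geq2$. This is trivial for $n=2$. For $n\geq3$ it follows from \eqref{e:rec} by induction, because $\log m\geq(\kappa/2)\log n$. Taking $C=2C_1$ and recalling Remark \ref{r:distinct} proves the theorem. \qed

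\end{document}
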